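\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, tikz, fullpage}
\usepackage[colorlinks=true]{hyperref}
\usepackage[utf8]{inputenc}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\opt}{\mathrm{opt}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}

\title{Distances in graph associahedra are hard to approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertices of the graph associahedron of a connected graph $G$ are the search trees on $G$, and its edges are the rotations between them. When $G$ is a path, the distance between two vertices is the rotation distance between binary trees, which is NP-hard to compute but easy to approximate within a factor of two. We show that no constant or polylogarithmic factor can be guaranteed for general graphs unless $\mathrm{P}=\mathrm{NP}$. More precisely, for every $\varepsilon>0$, it is NP-hard to approximate the distance within $2^{(\log n)^{1-\varepsilon}}$, where $n$ is the number of vertices of $G$. This already holds when $G$ is obtained from a complete graph, or from a complete bipartite graph, by attaching two layers of leaves. Under the sliding scale conjecture, the factor improves to a fixed power of $n$.
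\end{abstract}

\sloppy

\section{Introduction}

A shortest path in the skeleton of a polytope is a natural benchmark for any method that moves from vertex to vertex, such as the simplex algorithm. Finding one is NP-hard~\cite{DKS22}, even on simple polytopes~\cite{BS26,D26}, and one may then settle for a path that is nearly shortest. On associahedra, whose edges are the rotations between binary trees~\cite{STT88}, this is easy. Although Dorfer~\cite{D26} proved that the exact distance is NP-hard to compute, it can be approximated within a factor of two in linear time~\cite{CS10}. We ask whether a constant factor can also be achieved on the \emph{graph associahedra} of Carr and Devadoss~\cite{CD06} and Postnikov~\cite{P09}, and answer in the negative. Our main tool is the projection of rotation sequences, which Cardinal, Pournin, and Valencia-Pabon~\cite{CPV22} used to estimate the diameter of these polytopes.

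\subsection{Search trees and rotations}

Let $G$ be a connected graph on $n$ vertices. A \emph{tube} is a nonempty set of vertices that induces a connected subgraph. A \emph{search tree} on $G$, also called an elimination tree, is built by choosing a root $r$ and hanging from it a search tree on each component of $G-r$. For a search tree $T$, we write $T_v$ for the set formed by $v$ and its descendants. These sets are tubes, and they determine $T$.

Suppose that $b$ is a child of $a$ in $T$. The \emph{rotation} of $a$ and $b$ produces the search tree $T'$ in which $T'_b=T_a$, the set $T'_a$ is the component of $G[T_a]-b$ containing $a$, and $T'_v=T_v$ for every other vertex $v$. Search trees and rotations are the vertices and edges of a simple polytope $\mathcal A(G)$ of dimension $n-1$, the graph associahedron of $G$. Paths give the associahedra and complete graphs give the permutohedra. We denote by $\dist(T,T')$ the least number of rotations that change $T$ into $T'$.

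\subsection{Related works}

Ito, Kakimura, Kamiyama, Kobayashi, Maezawa, Nozaki, and Okamoto~\cite{I23} proved that computing $\dist(T,T')$ from $G$, $T$, and $T'$ is NP-hard. By the result of Dorfer~\cite{D26}, this remains true when $G$ is a path. Cunha, Sau, Souza, and Valencia-Pabon~\cite{CSSV25} showed that the problem is fixed-parameter tractable in the distance, and Cardinal, Pournin, and Valencia-Pabon~\cite{CPV24} solved it in polynomial time for complete split graphs. Cardinal and Steiner~\cite{CS23} proved APX-hardness for the wider class of hypergraphic polytopes. These results leave room for a constant-factor approximation on all graph associahedra.

The extremal version of the problem, that of the diameter of $\mathcal A(G)$, is studied in~\cite{MP15,CLP18,CPV22}.

\subsection{Approximating the distance}

An algorithm \emph{approximates the distance within a factor $\rho$} if it outputs a number between $\dist(T,T')$ and $\rho\cdot\dist(T,T')$. Our hardness results concern this task, so they also apply to algorithms that output a rotation sequence.

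A linear factor is easy to obtain. Suppose that exactly $k$ of the tubes $T_v$ do not occur in $T'$. A rotation replaces one tube, so $\dist(T,T')\geq k$. The two trees lie in a common $k$-dimensional face, which is a product of graph associahedra~\cite{CD06}, and a graph associahedron of dimension $j$ has diameter at most $\binom{j+1}{2}$~\cite{MP15}. Hence
$$
k\leq\dist(T,T')\leq\binom{k+1}{2},
$$
which gives an approximation within $n/2$. One obstacle to doing better is that shortest paths need not stay in that face, as Manneville and Pilaud~\cite{MP15} observed for stars.

\subsection{Monotone formulas}

In this paper, a \emph{formula} $\Phi$ on a set $U$ of variables is a nonempty list of \emph{clauses}. A clause is a nonempty list of \emph{terms}, and a term is a nonempty subset of $U$. A set $S\subseteq U$ \emph{satisfies} $\Phi$ if every clause has a term contained in $S$. Thus $\Phi$ is a conjunction of disjunctions of conjunctions, without negations.

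Different occurrences of the same term are regarded as distinct terms. The \emph{size} $m$ of $\Phi$ is the sum of the cardinalities of its terms, and $\opt(\Phi)$ is the least cardinality of a satisfying set. We assume that every variable occurs in a term, so that $1\leq\opt(\Phi)\leq|U|\leq m$.

Computing $\opt(\Phi)$ is the depth-three case of the minimum monotone satisfying assignment problem~\cite{ABMP01,GM97}. We rely on the following result.

\begin{theorem}[Dinur--Safra~\cite{DS04}]
\label{thm:ds}
Let $0<\varepsilon<1$. Given a formula $\Phi$ of size $m$ and an integer $k$, it is NP-hard to distinguish between $\opt(\Phi)\leq k$ and $\opt(\Phi)>2^{(\log m)^{1-\varepsilon}}k$.
\end{theorem}

\subsection{Our results}

A \emph{two-layer extension} of a graph $H$ is obtained by attaching new leaves to some vertices of $H$, and then attaching further leaves to some of these new vertices. The two-layer extensions of complete graphs are block graphs, and in particular chordal. Those of complete bipartite graphs are bipartite. Our main result is the following.

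\begin{theorem}
\label{thm:main}
Let $0<\varepsilon<1$. It is NP-hard to approximate the distance between two search trees on a graph with $n$ vertices within a factor
$$
2^{(\log n)^{1-\varepsilon}}.
$$
This holds for two-layer extensions of complete graphs, and also for two-layer extensions of complete bipartite graphs.
\end{theorem}

A standard conjecture on probabilistically checkable proofs, recalled in Section~\ref{sec:hard}, makes the factor polynomial.

\begin{theorem}
\label{thm:poly}
If the sliding scale conjecture holds, then there is a constant $\delta>0$ such that it is NP-hard to approximate the distance within $n^\delta$, for each of the same two classes of graphs.
\end{theorem}

Both theorems are derived in Section~\ref{sec:hard} from the next estimate, which we prove in Section~\ref{sec:formula}.

\begin{theorem}
\label{thm:red}
Given a formula $\Phi$ of size $m$, one can compute in polynomial time an integer $L$, a graph $G$ on $O(m^{11})$ vertices, and two search trees $T$ and $T'$ on $G$ such that
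$$
\frac{L}{2}\cdot\opt(\Phi)\leq\dist(T,T')\leq 6L\cdot\opt(\Phi).
$$
The graph $G$ can be taken to be a two-layer extension of either a complete graph or a complete bipartite graph.
\end{theorem}

Two ideas come from~\cite{CPV22}. The first is to bound the length of a rotation sequence through its projections on subgraphs, a method that originates in~\cite{CLP18}. The second is the trade-off that governs complete split and complete bipartite graphs in~\cite{CPV22}: vertices can be reordered directly, or they can first be turned into leaves of the search tree. The use of large sets of twin vertices to make certain moves expensive appears in~\cite{I23}.

We add two ingredients. In Section~\ref{sec:proj}, we project on tubes that are defined by the rotation sequence itself, and show that these tubes absorb one another. In Section~\ref{sec:formula}, we turn the trade-off into a disjunction whose input and output have the same number of vertices. Arbitrarily many disjunctions can then be chained in a graph of polynomial size.

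\section{Orderings and projections}
\label{sec:proj}

Throughout this section, $G$ is an arbitrary connected graph. Orderings will provide our upper bound on the distance, and projections our lower bound.

\subsection{Orderings}

An ordering $\sigma$ of the vertices of $G$ defines a search tree $T(\sigma)$, in which the root of each component is its first vertex in $\sigma$. Ancestors therefore precede their descendants. The tube of $v$ in $T(\sigma)$ is the component of $v$ in the subgraph induced by $v$ and the vertices after it.

An \emph{exchange} transposes two consecutive vertices of an ordering. We call it \emph{free} if one of the two vertices has all of its neighbors before both of them. The \emph{cost} of a sequence of exchanges is the number of those that are not free.

\begin{observation}
\label{obs:cost}
If a sequence of exchanges of cost $c$ changes $\sigma$ into $\sigma'$, then $\dist(T(\sigma),T(\sigma'))\leq c$.
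\end{observation}
\begin{proof}
Suppose that $a$ is exchanged with its successor $b$. Only the tubes of $a$ and $b$ can change. If $a$ and $b$ lie in the same component of the subgraph induced by $a$ and the vertices after it, the exchange performs the rotation of $a$ and $b$. Otherwise it leaves the tree unchanged. In a free exchange, $a$ or $b$ is isolated in that subgraph, so the second case applies.
\end{proof}

The next lemma lets us clean up after moving a set of vertices.

\begin{lemma}
\label{lem:undo}
Let $I$ be an interval of an ordering $\sigma$, and let $Y\subseteq I$. Suppose that a sequence of exchanges within $I$, of cost $c$, brings $Y$ to the front of $I$ and preserves the order within $Y$. Then, at cost at most $2c$, one can do so while also restoring the original order within $I\setminus Y$.
\end{lemma}
\begin{proof}
Perform the given sequence. Its exchanges that involve no vertex of $Y$ form a sequence of exchanges on $I\setminus Y$. Perform these backwards, leaving $Y$ at the front of $I$. Any vertex that preceded a pair when it was exchanged also precedes it when the exchange is undone. Hence free exchanges are undone by free exchanges.
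\end{proof}

\subsection{Projections}

Let $S$ be a tube and $T$ a search tree. In the recursive construction of $T$, the set $S$ stays within one component until one of its vertices is chosen as a root. That vertex is the only $v\in S$ with $S\subseteq T_v$, and we call it the \emph{top} of $S$ in $T$. It is the root of the projection of $T$ on $S$.

The Projection Lemma of~\cite{CPV22} describes how rotations act on projections when $G$ is chordal and $S$ is convex. Projections on general tubes are used in~\cite{I23}. We only need to follow the root, and we include the short proof.

\begin{lemma}[Projection Lemma for roots]
\label{lem:proj}
If a rotation changes the top of a tube $S$ from $v$ to another vertex $v'$, then it is the rotation of $v$ and $v'$.
\end{lemma}
\begin{proof}
Suppose that the rotation of $a$ and its child $b$ changes $T$ into $T'$. We have $T_u\subseteq T'_u$ for every $u\neq a$, so the top can only change if $v=a$. If $b\notin S$, then $S$ is a connected subset of $T_a\setminus\{b\}$ containing $a$. It is thus contained in $T'_a$, and the top is still $a$. Therefore $b\in S$, and $S\subseteq T_a=T'_b$ gives $v'=b$.
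\end{proof}

\subsection{Partners and cores}

Fix an ordering $\sigma$ and a sequence $\pi$ of rotations starting from $T(\sigma)$.

\begin{definition}
Two vertices are \emph{partners} if $\pi$ contains a rotation of these two vertices. We denote by $P(v)$ the set of partners of $v$. The \emph{core} $C(v)$ is the component of $v$ in the subgraph induced by $v$ and the vertices outside $P(v)$ that come after $v$ in $\sigma$.
\end{definition}

Since a rotation involves two vertices,
\begin{equation}
\label{eq:sum}
\sum_v|P(v)|\leq 2|\pi|.
\end{equation}

\begin{lemma}
\label{lem:core}
Cores have the following properties.
\begin{enumerate}
\item[(i)] The vertex $v$ is the top of $C(v)$ in every tree along $\pi$.
\item[(ii)] If $u$ comes after $v$ in $\sigma$, has a neighbor in $C(v)$, and is not a partner of $v$, then $u\in C(v)$.
\item[(iii)] If $u$ comes before $v$ in $\sigma$, has a neighbor in $C(v)$, and is not a partner of $v$, then $C(v)\subseteq C(u)$.
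\end{enumerate}
\end{lemma}
\begin{proof}
The first vertex of the tube $C(v)$ in $\sigma$ is $v$, so $v$ is its top in $T(\sigma)$. As $C(v)$ contains no partner of $v$, Lemma~\ref{lem:proj} gives (i). Property (ii) follows from the definition.

For (iii), we project on $S=C(u)\cup C(v)$. This set is a tube, since $u$ has a neighbor in $C(v)$. Its first vertex in $\sigma$ is $u$, which is therefore its top in $T(\sigma)$. By (i), in every tree along $\pi$, each vertex of $S\setminus\{u,v\}$ is a descendant of $u$ or of $v$. The top of $S$ is thus always $u$ or $v$. These two vertices are not partners, so by Lemma~\ref{lem:proj} the top is always $u$.

A partner of $u$ is the parent of $u$ just before or just after their rotation, and hence cannot belong to $S$. So $S$ is a tube that begins at $u$ in $\sigma$ and avoids $P(u)$, which means that $S\subseteq C(u)$.
\end{proof}

Property (iii) is the important one. A core may be much larger than the number of partners of $u$, or much smaller. In either case, $u$ inherits all of it as soon as $u$ avoids a rotation with the single vertex $v$.

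\section{Associahedra built from formulas}
\label{sec:formula}

Let $\Phi$ be a formula of size $m$ on the set $U$, and put
$$
w=48m^2\qquad\mbox{and}\qquad L=3mw^5,
$$
so that
\begin{equation}
\label{eq:budget}
L\cdot\opt(\Phi)\leq mL=\frac{w^6}{16}.
\end{equation}

We first describe the graph $G$. Its \emph{hub} $K$ is the disjoint union of the set $U$, a set $D$ of $L$ vertices, a set $Y_0$ of $w$ vertices, and a set $Y_t$ of $w$ vertices for each term $t$. Every vertex of $D$ is adjacent to every vertex of $K\setminus D$. The other adjacencies within $K$ play no role in the proofs, so we may take $G[K]$ to be either complete or complete bipartite.

For a term $t$, let $Y_t^-$ be $Y_s$ if $s$ is the term just before $t$ in its clause, and let it be $Y_0$ if $t$ is the first term of its clause. For every term $t$, we add the following vertices.
\begin{itemize}
\item To each variable $u\in t$, attach a set $A_{t,u}$ of $w^4$ new leaves. The union of these sets is $A_t$.
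\item To each vertex of $Y_t^-$, attach $w$ new leaves. These $w^2$ vertices form the set $X_t$.
\item To each $x\in X_t$, attach a set $B_x$ of $w^3$ new leaves. These $w^5$ vertices form the set $B_t$.
\end{itemize}
The resulting graph $G$ is a two-layer extension of $G[K]$.

We now define the two search trees. The \emph{stage} of a term $t$ is the list
$$
B_t,\ Y_t,\ A_t,\ X_t,
$$
where each set is listed in some fixed order and each $B_x$ is consecutive within $B_t$. The \emph{segment} of a clause with terms $t_1,\ldots,t_q$ consists of the stages of $t_q,t_{q-1},\ldots,t_1$, in this order. The ordering $\sigma$ lists the segments of all the clauses, followed by $D$, $U$, and $Y_0$; see Figure~\ref{fig:stage}.

The ordering $\sigma'$ is obtained from $\sigma$ by moving, in the segment of each clause, the set $Y_{t_q}$ of its last term to the front of the segment. All other relative orders are kept. We set $T=T(\sigma)$ and $T'=T(\sigma')$.

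\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[blk/.style={draw,rounded corners,minimum width=10mm,minimum height=7mm}]
\node[blk] (B) at (0,0) {$B_t$};
\node[blk,fill=black!15] (Y) at (1.5,0) {$Y_t$};
\node[blk] (A) at (3,0) {$A_t$};
\node[blk] (X) at (4.5,0) {$X_t$};
\node at (5.8,0) {$\cdots$};
\node[blk,fill=black!15] (Z) at (7.1,0) {$Y_t^-$};
\node at (8.4,0) {$\cdots$};
\node[blk,fill=black!15] (D) at (9.7,0) {$D$};
\node[blk,fill=black!15] (U) at (11.2,0) {$U$};
\draw (B.north) to[bend left=35] (X.north);
\draw (X.north) to[bend left=35] (Z.north);
\draw (A.north) to[bend left=35] (U.north);
\draw[very thick] (Y.south) to[bend right=22] (D.south);
\draw[very thick] (Z.south) to[bend right=22] (D.south);
\draw[very thick] (D.east) -- (U.west);
\end{tikzpicture}
\end{center}
\caption{\label{fig:stage}Part of the ordering $\sigma$, from left to right, for a term $t$ that is not the first of its clause. Shaded sets belong to the hub, and thick lines are complete joins. A thin arc means that each vertex at its left end has exactly one neighbor at its right end.}
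\end{figure}

A stage has $w^5+w+|t|w^4+w^2\leq2w^5$ vertices, and there are at most $m$ terms. The number $n$ of vertices of $G$ therefore satisfies
\begin{equation}
\label{eq:n}
n\leq L+2mw^5+m+w\leq2L=O(m^{11}).
\end{equation}

Informally, the construction works as follows. By~\eqref{eq:budget}, a cost of order $w^6$ is prohibitive, and this is the cost of moving $Y_t$ directly across $B_t$. The move becomes cheap if each $x\in X_t$ first passes its own set $B_x$. For that, $X_t$ must cross $A_t$, which is again prohibitive unless one of these two sets is turned into leaves. So either the variables of $t$ are lifted across $D$, at a price of about $L$ each, or $Y_t^-$ is lifted out of the previous stage.

\subsection{Lower bound}

\begin{lemma}
\label{lem:lower}
$\dist(T,T')\geq L\cdot\opt(\Phi)/2$.
\end{lemma}
\begin{proof}
Suppose that $\pi$ changes $T$ into $T'$ with fewer than $L\cdot\opt(\Phi)/2$ rotations. Partners and cores are taken with respect to $\pi$ and $\sigma$. By~\eqref{eq:sum} and~\eqref{eq:budget},
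\begin{equation}
\label{eq:few}
\sum_v|P(v)|<L\cdot\opt(\Phi)\leq\frac{w^6}{16}.
\end{equation}
In particular,
\begin{itemize}
\item[(a)] fewer than $w^4/4$ vertices have at least $w^2/4$ partners, and
\item[(b)] fewer than $w^5/8$ vertices have at least $w/2$ partners.
\end{itemize}

Since $|D|=L$, inequality~\eqref{eq:few} also provides a vertex $r\in D$ with $|P(r)|<\opt(\Phi)$. The set $P(r)\cap U$ is too small to satisfy $\Phi$. Hence there is a clause $t_1,\ldots,t_q$ in which every term $t_i$ contains a variable $u_i\notin P(r)$. Each $u_i$ is adjacent to $r$ and comes after it, so $u_i\in C(r)$.

Write $Z_0=Y_0$ and $Z_i=Y_{t_i}$ for $1\leq i\leq q$, so that $Y_{t_i}^-=Z_{i-1}$. We construct vertices $v_0=r$ and $v_i\in B_{t_i}$, for $1\leq i\leq q$, such that
\begin{equation}
\label{eq:inv}
|P(v_i)|<\frac w2,\qquad C(r)\subseteq C(v_i),\qquad |Z_i\cap C(v_i)|\geq\frac w2.
\end{equation}
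These conditions hold for $i=0$, because $|P(r)|<m<w/2$ and every vertex of $Y_0$ is adjacent to $r$ and comes after it. Assume that they hold for $i-1$, and let $t=t_i$.

We first pass to a vertex of $A_t$. By (a), fewer than $w^4/4+w/2$ vertices have at least $w^2/4$ partners or belong to $P(v_{i-1})$. As $|A_{t,u_i}|=w^4$, there is a vertex $a\in A_{t,u_i}$ with
$$
|P(a)|<\frac{w^2}{4}\qquad\mbox{and}\qquad a\notin P(v_{i-1}).
$$
This vertex comes before $v_{i-1}$, and its neighbor $u_i$ belongs to $C(r)\subseteq C(v_{i-1})$. Lemma~\ref{lem:core}(iii) gives $C(v_{i-1})\subseteq C(a)$.

It follows that $C(a)$ contains at least $w/2$ vertices of $Y_t^-$, so at least $w^2/2$ vertices of $X_t$ have a neighbor in $C(a)$. They all come after $a$, and fewer than $w^2/4$ of them are partners of $a$. By Lemma~\ref{lem:core}(ii),
$$
|X_t\cap C(a)|>\frac{w^2}{4}.
$$

We then pass to a vertex of $B_t$. By the last inequality, more than $w^5/4$ vertices of $B_t$ have a neighbor in $C(a)$. By (b), fewer than $w^5/8+w^2/4<w^5/4$ vertices have at least $w/2$ partners or belong to $P(a)$. We can therefore choose $v_i\in B_t$ with a neighbor in $C(a)$ and with
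$$
|P(v_i)|<\frac w2\qquad\mbox{and}\qquad v_i\notin P(a).
$$
Since $v_i$ comes before $a$, Lemma~\ref{lem:core}(iii) gives $C(a)\subseteq C(v_i)$, and hence $C(r)\subseteq C(v_i)$. Every vertex of $Y_t$ comes after $v_i$ and is adjacent to $r\in C(v_i)$. By Lemma~\ref{lem:core}(ii), more than $w/2$ of them belong to $C(v_i)$. This establishes~\eqref{eq:inv} for $i$.

For $i=q$, we obtain a vertex $y\in Y_{t_q}\cap C(v_q)$. By Lemma~\ref{lem:core}(i), $v_q$ is an ancestor of $y$ in $T'$. But $y$ comes before $v_q$ in $\sigma'$, a contradiction.
\end{proof}

\subsection{Upper bound}

We begin with the cost of moving $Y_t$ to the front of a single stage.

\begin{lemma}
\label{lem:stage}
Consider an ordering in which the stage of a term $t$ is an interval, listed as in $\sigma$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] all the variables of $t$ come before the stage, or
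\item[(ii)] the set $Y_t^-$ comes immediately after the stage.
\end{enumerate}
Let $I$ be the interval formed by the stage, together with $Y_t^-$ in case (ii). Then exchanges within $I$, of cost at most $3|t|w^5$, bring $Y_t$ to the front of $I$ and preserve the order within $Y_t$.
\end{lemma}
\begin{proof}
We proceed in four steps.

First, in case (ii) only, move $Y_t^-$ across $X_t$ and $A_t$, so that it immediately follows $Y_t$. This costs at most $w(w^2+|t|w^4)$.

Second, move $X_t$ across $A_t$. All these exchanges are free. In case (i), the only neighbor of a vertex of $A_t$ is a variable of $t$, which comes before the stage. In case (ii), the neighbors of a vertex of $X_t$ lie in $B_t\cup Y_t^-$, and this set now comes before $A_t$ and $X_t$.

Third, consider the sets $B_x$ one at a time, starting with the last one in the ordering, and move the vertex $x$ to the position just before $B_x$. On its way, $x$ crosses at most $w^2$ vertices of $X_t$, at most $2w$ vertices of $Y_t\cup Y_t^-$, the $w^3$ vertices of $B_x$, and the sets $B_{x'}$ already treated. Crossing such a set $B_{x'}$ is free, because the only neighbor $x'$ of its vertices comes before it. This step costs at most $w^2(w^2+2w+w^3)$.

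Finally, move $Y_t$ to the front of $I$. It crosses $B_t$, which is free for the same reason, and $X_t$, which costs at most $w^3$.

The total cost is at most $(|t|+1)w^5+w^4+4w^3\leq3|t|w^5$.
\end{proof}

\begin{lemma}
\label{lem:upper}
$\dist(T,T')\leq6L\cdot\opt(\Phi)$.
\end{lemma}
\begin{proof}
Let $S$ be a satisfying set of cardinality $\opt(\Phi)$. Starting from $\sigma$, move the vertices of $S$ to the front of the whole ordering. This costs at most $n|S|$, and the segments remain intervals.

Consider a clause $t_1,\ldots,t_q$, and choose $j$ such that $t_j\subseteq S$. By Lemma~\ref{lem:stage}(i), we can bring $Y_{t_j}$ to the front of its stage. If $j<q$, this set now comes immediately after the stage of $t_{j+1}$, which has not been modified. Lemma~\ref{lem:stage}(ii) then applies to $t_{j+1}$, and in turn to all the later terms of the clause. In this way $Y_{t_q}$ reaches the front of the segment, by exchanges within the segment of cost at most $3w^5(|t_1|+\cdots+|t_q|)$. By Lemma~\ref{lem:undo}, at most twice this cost suffices to put the segment in the order that it has in $\sigma'$.

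Doing so for every clause costs at most $6mw^5=2L$. Moving the vertices of $S$ back to their places costs at most $n|S|$ and yields $\sigma'$. By Observation~\ref{obs:cost} and~\eqref{eq:n},
$$
\dist(T,T')\leq2n|S|+2L\leq4L\cdot\opt(\Phi)+2L\leq6L\cdot\opt(\Phi).\qedhere
$$
\end{proof}

The graph $G$ and the orderings $\sigma$ and $\sigma'$ can be written down in time polynomial in $m$. Theorem~\ref{thm:red} thus follows from~\eqref{eq:n} and Lemmas~\ref{lem:lower} and~\ref{lem:upper}.

\section{Distances and approximation}
\label{sec:hard}

Suppose that an algorithm approximates the distance within $\rho(n)$, and let $z$ be its output on the instance given by Theorem~\ref{thm:red}. Then
\begin{equation}
\label{eq:transfer}
\opt(\Phi)\leq\frac{2z}{L}\leq12\rho(n)\cdot\opt(\Phi).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\rho(n)=2^{(\log n)^{1-\varepsilon}}$. Since $\log n=O(\log m)$, we have $12\rho(n)\leq2^{(\log m)^{1-\varepsilon/2}}$ for all sufficiently large $m$. By~\eqref{eq:transfer}, the value of $z$ then distinguishes between the two cases of Theorem~\ref{thm:ds}, applied with $\varepsilon/2$. Formulas of bounded size can be solved directly.
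\end{proof}

We use the sliding scale conjecture of Bellare, Goldwasser, Lund, and Russell~\cite{BGLR93} in the regime of polynomially small error, where it takes the following form.

\begin{conjecture}
\label{conj:ss}
There are constants $p$, $c$, and $\gamma>0$ for which the following problem is NP-hard. Given $M$ constraints, each on $p$ unknowns ranging over an alphabet of size at most $M^c$, distinguish between the case where some assignment satisfies all the constraints and the case where every assignment satisfies at most a fraction $M^{-\gamma}$ of them.
\end{conjecture}

The passage from constraints to formulas in the next proof is that of Dinur and Safra~\cite{DS04}.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Consider a system as in Conjecture~\ref{conj:ss}. We may assume that each constraint, taken alone, is satisfiable. For each unknown $v$ and symbol $\alpha$, create a set $E(v,\alpha)$ of new variables, whose cardinality is the number of constraints involving $v$. For each constraint, on unknowns $v_1,\ldots,v_p$, create a clause with the term
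$$
E(v_1,\alpha_1)\cup\cdots\cup E(v_p,\alpha_p)
$$
for every tuple $(\alpha_1,\ldots,\alpha_p)$ that satisfies the constraint. Discard the variables that occur in no term. The resulting formula $\Phi$ has size polynomial in $M$. If the system is satisfiable, then $\opt(\Phi)\leq pM$.

Conversely, let $S$ be a satisfying set for $\Phi$, and write $|S|=gpM$. Let $\Lambda(v)$ be the set of symbols $\alpha$ with $E(v,\alpha)\subseteq S$. The quantity $|\Lambda(v_1)|+\cdots+|\Lambda(v_p)|$ has average at most $gp$ over the constraints, so it is at most $2gp$ for at least half of them. For these constraints, the product $\Lambda(v_1)\times\cdots\times\Lambda(v_p)$ has at most $(2g)^p$ elements, by the inequality of arithmetic and geometric means, and it contains a satisfying tuple. Choosing each unknown $v$ independently and uniformly in $\Lambda(v)$ therefore satisfies an expected fraction at least $(2g)^{-p}/2$ of the constraints. In the second case of the conjecture, this forces $g\geq M^{\gamma/p}/4$.

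The graph given by Theorem~\ref{thm:red} has a number $n$ of vertices polynomial in $M$. Hence, for a sufficiently small constant $\delta>0$ and all large $M$, we have $12n^\delta<M^{\gamma/p}/4$. By~\eqref{eq:transfer}, an approximation within $n^\delta$ then distinguishes between the two cases.
\end{proof}

\section{Discussion}

By~\eqref{eq:transfer}, any stronger inapproximability result for $\opt(\Phi)$ carries over to graph associahedra, up to a constant factor and a polynomial change in the size of the input. Several problems remain.

\begin{itemize}
\item Theorem~\ref{thm:poly} is conditional, and a gap remains between Theorem~\ref{thm:main} and the factor $n/2$ from the introduction.
\begin{question}
Is it NP-hard to approximate the distance within $n^\delta$ for some $\delta>0$? Can it be approximated in polynomial time within $n^{1-\delta}$ for some $\delta>0$?
\end{question}
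\item Our construction needs both layers of leaves. The vertices of $X_t$ are turned into leaves of the search tree at one moment, and serve to isolate $B_t$ at another. With a single layer attached to a complete graph, one obtains a split graph, and complete split graphs are tractable~\cite{CPV24}.
\begin{question}
Can the distance be approximated within a constant factor on all split graphs?
\end{question}
\item The hub of $G$ is very dense, and the proof of Lemma~\ref{lem:lower} relies on this.
\begin{question}
Does Theorem~\ref{thm:main} hold for planar graphs, or for graphs of bounded degree?
\end{question}
\end{itemize}

\end{document}
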